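\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}
\newcommand{\gain}{\operatorname{gain}}

\begin{document}

\title{Transversals and Fractional Transversals in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a hypergraph with $m$ edges, transversal number $\tau(H)$ and fractional transversal number $\tau^*(H)$. When $H$ has maximum degree at most four, Lov\'asz [Discrete Math. 13 (1975), 383--390] proved that $\tau(H)\le\frac{25}{12}\tau^*(H)$, and Fujito and Okumura lowered the constant to $\frac{23}{12}$. We prove that $\tau(H)\le\frac{12}{7}\tau^*(H)$, with equality for the complement of the Fano plane. This determines the integrality gap of unweighted $4$-set cover. It also settles the case $k=4$ of a problem of Moreira and Kohayakawa, whose case $k=3$ was recently settled by Berger and Holzman. The bound follows from the inequality $21\tau(H)\le20\tau^*(H)+4m$, which we prove for every hypergraph, whatever its degrees and edge sizes. The $4$-uniform case of this inequality contains the theorem of Thomass\'e and Yeo [Combinatorica 27 (2007), 473--487].
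\end{abstract}

\section{Notation and Definitions}

A \emph{hypergraph} $H$ has a finite vertex set $V(H)$ and a finite multiset $E(H)$ of nonempty subsets of $V(H)$, its \emph{edges}. We write $n(H)$ for the number of vertices, $m(H)$ for the number of edges and $e_i(H)$ for the number of edges of size $i$. The \emph{degree} of a vertex counts the edges containing it, and $\Delta(H)$ is the largest degree. We call $H$ \emph{$k$-uniform} if all edges have size $k$, and \emph{$k$-regular} if all degrees equal $k$.

A \emph{transversal} is a set of vertices meeting every edge, and $\tau(H)$ is the smallest size of a transversal. A \emph{fractional transversal} assigns nonnegative weights to the vertices so that each edge receives total weight at least $1$, and $\tau^*(H)$ is the smallest total weight of such an assignment. Summing the constraints over all edges gives
\begin{equation}\label{eq:basic}
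m(H)\le\Delta(H)\,\tau^*(H).
\end{equation}
If all edges have at least $k$ vertices, then the constant weight $1/k$ shows that $\tau^*(H)\le n(H)/k$.

For a graph $G$ without isolated vertices, the \emph{total domination number} $\gamma_t(G)$ is the transversal number of the hypergraph whose edges are the open neighborhoods of the vertices of $G$. Throughout, $a^+=\max\{a,0\}$.

\section{Weighted Systems}\label{S:systems}

The proof takes place in the dual setting, where edges become points and vertices become blocks.

\begin{definition}
A \textbf{system} $K$ consists of a finite set $P$ of \textbf{points}, a family of distinct nonempty subsets of $P$ called \textbf{blocks}, and a \textbf{weight} $u(B)>0$ for each block $B$, such that the weights of the blocks containing any given point sum to exactly $20$. The smallest number of blocks with union $P$ is denoted by $\rho(K)$.
\end{definition}

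Blocks of size $1,2,3,4,5$ are called \emph{singletons}, \emph{pairs}, \emph{triples}, \emph{quads} and \emph{quints}. A block is \emph{proper} if it is not a singleton. A block \emph{at} $x$ is a block containing $x$, and $\deg(x)$ is the number of proper blocks at $x$. Let $s_x$ be the weight of $\{x\}$, with $s_x=0$ if $\{x\}$ is not a block. Put
\[
h(s)=\min\{s/2,\,3\}\qquad\text{and}\qquad\beta_x=s_x-h(s_x).
\]
Thus $\beta_x\ge s_x/2\ge h(s_x)$. The \emph{potential} of $K$ is
\[
\Phi(K)=4|P|+\sum_B u(B)-\sum_{x\in P}h(s_x).
\]
For $X\subseteq P$, the system $K-X$ has point set $P\setminus X$. Its blocks are the nonempty sets $B\setminus X$, and weights are added when several blocks give the same set.

\begin{definition}
The \textbf{gain} of blocks $B_1,\dots,B_j$ with union $X$ is
\[
\gain(B_1,\dots,B_j)=\Phi(K)-\Phi(K-X)-21j.
\]
The \textbf{deficit} of a proper block $B$ is $\delta(B)=21-4|B|-u(B)$.
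\end{definition}

Gains are additive: choosing one more block $B\not\subseteq X$ adds the gain of $B\setminus X$ in $K-X$. If $s'_y$ denotes the weight of $\{y\}$ in $K-X$, then
\begin{equation}\label{eq:gain}
\gain(B_1,\dots,B_j)=4|X|-21j+\sum_{\substack{B\subseteq X\\ B\text{ proper}}}u(B)+\sum_{x\in X}\beta_x+\sum_{y\notin X}\bigl(h(s'_y)-h(s_y)\bigr).
\end{equation}
Every term of the three sums is nonnegative. For distinct proper blocks $B$ and $C$, keeping only the terms $u(B)$ and $u(C)$ gives
\begin{equation}\label{eq:two}
\gain(B,C)\ge-\delta(B)-\delta(C)-4|B\cap C|.
\end{equation}

An unchosen proper block $D$ with at most one point outside $X$ \emph{contributes} a further term of \eqref{eq:gain}. If $D\subseteq X$, this term is $u(D)$. If $D\setminus X=\{y\}$, we say that $D$ is \emph{left with} $y$, and the term is
\begin{equation}\label{eq:left}
h(s'_y)-h(s_y)\ge h(u(D))-\beta_y.
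\end{equation}
Contributions of blocks left with different points may be added.

\section{Main Results}

The following theorem is proved in Section~\ref{S:proof}.

\begin{thm}\label{t:system}
Every system $K$ satisfies $21\rho(K)\le\Phi(K)$.
\end{thm}

A fractional transversal of a hypergraph gives rise to a system, and in this way Theorem~\ref{t:system} yields our two main results.

\begin{thm}\label{t:main}
Every hypergraph $H$ satisfies $21\tau(H)\le20\tau^*(H)+4m(H)$.
\end{thm}

\begin{thm}\label{t:gap}
If $\Delta(H)\le4$, then $\tau(H)\le\frac{12}{7}\tau^*(H)$.
\end{thm}

Both theorems are sharp. Let $\overline{F_7}$ be the $4$-regular $4$-uniform hypergraph whose edges are the complements of the lines of the Fano plane. It has seven edges and $\tau^*(\overline{F_7})=7/4$. Any two vertices lie on a line and so miss an edge, while three non-collinear vertices form a transversal. Hence $\tau(\overline{F_7})=3$. Theorem~\ref{t:main} also holds with equality for the triangle.

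We derive three further consequences in Section~\ref{S:appl}. The first describes all linear bounds of this kind for maximum degree four.

\begin{thm}\label{t:all}
Let $a,b\ge0$. The inequality $\tau(H)\le a\,\tau^*(H)+b\,m(H)$ holds for all hypergraphs $H$ with $\Delta(H)\le4$ if and only if
\[
a+b\ge1,\qquad 3a+6b\ge4\qquad\text{and}\qquad 7a+28b\ge12.
\]
\end{thm}

\begin{thm}\label{t:uniform}
The following hold for every $k\ge1$.
\begin{itemize}
\item[\rm(a)] If $H$ is $k$-uniform, then $\tau(H)\le\frac{20}{21k}n(H)+\frac4{21}m(H)$.
\item[\rm(b)] If $H$ is $4$-regular and $k$-uniform, then $\tau(H)\le\frac{12}{7k}n(H)$.
\item[\rm(c)] If $G$ is a graph of order $n$ and minimum degree at least $k$, then $\gamma_t(G)\le\frac{4k+20}{21k}\,n$.
\end{itemize}
Equality is attained in {\rm(a)} for every even $k$, and in {\rm(b)} whenever $4$ divides $k$.
\end{thm}

\begin{thm}\label{t:large}
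If $\Delta(H)=\Delta\ge5$, then $\tau(H)\le\bigl(\sum_{i=1}^{\Delta}\frac1i-\frac{53}{140}\bigr)\tau^*(H)$.
\end{thm}

\subsection{Motivation}

Chv\'atal and McDiarmid~\cite{CM} studied bounds on the transversal number of a uniform hypergraph that are linear in its numbers of vertices and edges. For $4$-uniform hypergraphs they proved $6\tau\le n+2m$. Thomass\'e and Yeo~\cite{TY} proved $21\tau\le5n+4m$, and deduced that $\gamma_t(G)\le3n/7$ for graphs of minimum degree at least four. Henning and Yeo~\cite{HY} proved $\tau\le n/4+m/6$ for $4$-uniform hypergraphs with $\Delta\le3$. In each of these bounds, $n/4$ is the weight of the constant fractional transversal. It is natural to ask whether $n/4$ can be replaced by $\tau^*$, since the resulting bound applies to all edge sizes at once.

Theorem~\ref{t:main} does this for the Thomass\'e--Yeo bound, which is the case $k=4$ of Theorem~\ref{t:uniform}(a). For minimum degree six, Theorem~\ref{t:uniform}(c) gives $\gamma_t(G)\le22n/63<0.35n$, improving the bound $5138n/14145\approx0.363n$ of~\cite{HY6}.

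The supremum of $\tau/\tau^*$ over hypergraphs with $\Delta\le k$ is the \emph{integrality gap of unweighted $k$-set cover}. The earlier upper bounds are collected below; see~\cite{BH} for an account.

\begin{thm}\label{t:known}
Let $H$ be a hypergraph with $\Delta(H)\le k$, where $k\ge2$.
\begin{itemize}
\item[\rm(a)] $\tau(H)\le\bigl(\sum_{i=1}^k\frac1i\bigr)\tau^*(H)$ {\rm(Lov\'asz~\cite{Lo})}.
\item[\rm(b)] $\tau(H)\le\bigl(\sum_{i=1}^k\frac1i-\frac16\bigr)\tau^*(H)$ {\rm(Fujito, Okumura~\cite{FO})}.
\item[\rm(c)] If $k=3$, then $\tau(H)\le\frac32\tau^*(H)$ {\rm(Berger, Holzman~\cite{BH})}.
\end{itemize}
\end{thm}

Moreira and Kohayakawa~\cite{MK} asked, in dual form, for the limit superior $f(k)$ of the largest value of $\tau/\tau^*$ over $k$-regular uniform hypergraphs as the number of edges grows. They showed that $f(2)=4/3$, and Berger and Holzman~\cite{BH} showed that $f(3)=3/2$. Theorem~\ref{t:gap} and disjoint copies of $\overline{F_7}$ give
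\[
f(4)=\tfrac{12}{7}.
\]
Our argument neither uses nor implies Theorem~\ref{t:known}(c).

The one outside result that we use is the main theorem of Henning and Yeo~\cite{HY}. Several ideas also come from earlier work. Reducing a minimal counterexample against a weight function is the method of~\cite{HY,TY}. Exact fractional covers in the dual appear in~\cite{BH}. Bounding the support of a fractional solution by the number of constraints is a device used by F\"uredi~\cite{Fu} for matchings.

In a minimal counterexample, the bound on the support leaves one real obstacle, namely points lying in two triples and one quad. The correction $h$ in the potential lets us restrict how such points can cluster. A discharging argument based on the theorem of~\cite{HY} then covers all the points at once.

\section{Preliminary Lemmas}

Let $H_5$ be the hypergraph on five vertices with edges $\{u_1,v_1,z\}$, $\{u_2,v_2,z\}$ and $\{u_1,v_1,u_2,v_2\}$. Let $\mu(H)$ be the largest number of vertex-disjoint copies of $H_5$ in $H$.

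\begin{lem}[\cite{HY}]\label{l:HY}
If every edge of $H$ has size $3$ or $4$ and $\Delta(H)\le3$, then
\[
24\tau(H)\le6n(H)+4e_4(H)+6e_3(H)+2\mu(H).
\]
\end{lem}

\begin{proof}
Theorem~1 of~\cite{HY} states that
\[
24\tau\le6n+4e_4+6e_3+10e_2+2b+b^1
\]
for hypergraphs with edge sizes in $\{2,3,4\}$ and $\Delta\le3$. Here $b$ counts the components in a certain family $\mathcal B$, and $b^1$ is the largest number of vertex-disjoint subhypergraphs in $\mathcal B$ that are each met by exactly one other edge. Lemma~9(iii) of~\cite{HY} states that the members of $\mathcal B$ satisfy $24\tau=6n+4e_4+6e_3+10e_2+2$.

The family $\mathcal B$ is generated by four operations. Three of them create an edge of size $2$, and the fourth creates a copy of $H_5$. So every member of $\mathcal B$ without an edge of size $2$ contains $H_5$. Now apply the quoted lemma to the components of $H$ in $\mathcal B$, and the quoted theorem to the other components.
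\end{proof}

Define the nondecreasing function
\[
g(s)=\tfrac12(s-6)^+-\tfrac14(s-8)^+ .
\]
Thus $g(s)=s/2-3$ for $6\le s\le8$, and $g(s)=s/4-1$ for $s\ge8$.

\begin{lem}\label{l:two}
Let $x$ be a point of a system.
\begin{itemize}
\item[\rm(i)] If $\deg(x)=0$, then $\gain(\{x\})\ge0$.
\item[\rm(ii)] If $\deg(x)=1$, then the proper block at $x$ has gain at least $4$.
\item[\rm(iii)] If $\deg(x)\in\{1,2\}$, then some block at $x$ has gain at least $g(s_x)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $s=s_x$.

\textbf{(i):} Here $s=20$, and the gain is $4+17-21=0$.

\textbf{(ii):} The gain is at least $8+(20-s)+\beta_x-21=7-h(s)\ge4$.

\textbf{(iii):} Since $g(20)=4$, we may assume that $\deg(x)=2$. Let $B$ and $C$ be the proper blocks at $x$, where $u(B)\ge10-s/2\ge u(C)$. Note that $2\beta_x-s=(s-6)^+$. If $|B|\ge3$, then $\gain(B)\ge1+\frac12(s-6)^+\ge g(s)$. So let $B=\{x,y\}$.

The term $\beta_y$ in $\gain(B)$ and the contribution of $B$ to $\gain(C)$ add up to at least $h(u(B))\ge3-\frac14(s-8)^+$. Hence
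\begin{equation}\label{eq:sum}
\gain(B)+\gain(C)\ge4|C|-14+(s-6)^++h(u(B))\ge4|C|-11+2g(s).
\end{equation}
This suffices if $|C|\ge3$, so let $C=\{x,z\}$. If $s_z+u(C)\ge6$, then the term $\beta_z$ in $\gain(C)$ and the term at $z$ in $\gain(B)$ add at least $3$ to the right side of \eqref{eq:sum}, which again suffices. Otherwise the term at $z$ in $\gain(B)$ is at least $u(C)/2$, and
\[
\gain(B)\ge u(B)+\beta_x+\tfrac12u(C)-13=7-h(s)-\tfrac12u(C)\ge2+\tfrac s4-h(s)\ge g(s).\qedhere
\]
\end{proof}

\section{Proof of Main Result}\label{S:proof}

\noindent\textbf{Theorem~\ref{t:system}.} \emph{Every system $K$ satisfies $21\rho(K)\le\Phi(K)$.}

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:system}.}
Call a block \emph{free} unless it is a singleton of weight exactly $6$. Suppose that the theorem fails. Choose a counterexample $K$ with as few points as possible and, subject to this, with as few free blocks as possible. Let $P$ be its point set.

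\begin{claim}\label{c:basic}
The following hold in $K$.
\begin{itemize}
\item[\rm(a)] Every nonempty family of blocks has negative gain.
\item[\rm(b)] Every proper block $B$ satisfies $\delta(B)>\sum_{x\in B}\beta_x$. In particular, all blocks have at most five points, and pairs, triples, quads and quints have weight less than $13$, $9$, $5$ and $1$, respectively.
\item[\rm(c)] Every point $x$ has $\deg(x)\ge3$. If $\deg(x)=3$, then the sizes of the proper blocks at $x$ sum to at most $10$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $j\ge1$ blocks with union $X$ have nonnegative gain. By minimality,
\[
21\rho(K)\le21j+21\rho(K-X)\le21j+\Phi(K-X)\le\Phi(K),
\]
a contradiction. This proves (a), and (b) follows from \eqref{eq:gain}. Lemma~\ref{l:two} gives $\deg(x)\ge3$. If $\deg(x)=3$ and the three sizes sum to $\sigma$, then the three deficits sum to $43-4\sigma+s_x$. By (b) this exceeds $3\beta_x\ge s_x$, so $\sigma\le10$.
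\end{proof}

Claim~\ref{c:basic}(b) and \eqref{eq:left} have the following consequence, which we use repeatedly.

\medskip
\noindent\textbf{Fact 1.} \emph{If an unchosen proper block $D$ has $u(D)\ge6$ and at most one point outside the union of the chosen blocks, then it contributes more than $3-\delta(D)$ to their gain.}

\begin{claim}\label{c:rank}
There are at most $|P|$ free blocks.
\end{claim}

\begin{proof}
Otherwise the incidence vectors of the free blocks satisfy a nontrivial linear relation $\sum\lambda_B\mathbf 1_B=0$, whose coefficients must take both signs. Replacing $u(B)$ by $u(B)+\varepsilon\lambda_B$ preserves the total weight at each point. The potential is an affine function of $\varepsilon$ until some weight reaches $0$ or some free singleton reaches weight $6$. Move $\varepsilon$ in a direction that does not increase $\Phi$ until this first happens, and discard the blocks of weight $0$. This does not decrease $\rho$, so we obtain a counterexample with fewer free blocks.
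\end{proof}

A point is \emph{plain} if the blocks at it are exactly three triples. It is \emph{critical} if the blocks at it are exactly two triples and one quad. Every other point is \emph{rich}. In particular, $s_x=\beta_x=0$ unless $x$ is rich.

\begin{claim}\label{c:critical}
Let $p$ be a critical point. The deficits of the three blocks at $p$ sum to $3$. The triples at $p$ have weight more than $6$, and the quad has weight more than $2$. Any two of these blocks meet only in $p$.
\end{claim}

\begin{proof}
The deficits are positive and sum to $9+9+5-20=3$, which gives the bounds on the weights. If a triple $T$ at $p$ shares a second point with another block $B$ at $p$, then Fact~1 gives $\gain(B)>3-\delta(T)-\delta(B)>0$, a contradiction.
\end{proof}

\begin{claim}\label{c:heavy}
If $T=\{p_1,p_2,z\}$ is a triple and $p_1,p_2$ are critical, then $u(T)+\beta_z>8$.
\end{claim}

\begin{proof}
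Suppose that $u(T)+\beta_z\le8$, and put $\eta=u(T)-6\le2$. Let $T_i$ be the other triple and $Q_i$ the quad at $p_i$. Then $\delta(T_i)+\delta(Q_i)=\eta$, and both blocks meet $T$ only in $p_i$. If we choose $B_1\in\{T_1,Q_1\}$ and $B_2\in\{T_2,Q_2\}$, then $T$ is left with $z$ and contributes at least $3-\beta_z\ge\eta+1$. Thus
\begin{equation}\label{eq:choice}
\gain(B_1,B_2)\ge\eta+1-\delta(B_1)-\delta(B_2)-4|B_1\cap B_2|.
\end{equation}

We shall add the gains of two choices that together use each of $T_1,Q_1,T_2,Q_2$ once. Suppose that, in the choice not using $T_i$, the block chosen at $p_{3-i}$ meets $T_i$. Then $T_i$ either contributes $u(T_i)>6$, or is left with a point $y\ne z$ and contributes at least $3-\beta_y$. In the latter case the other choice covers $y$ and has the term $\beta_y$. Either way, $T_i$ adds at least $3$ to the sum of the two gains.

Assume first that $T_1\cap T_2\ne\emptyset$. By Claim~\ref{c:critical}, $|Q_1\cap T_2|\le1$ and $|T_1\cap Q_2|\le1$. The extra terms for $T_1$ occur in different gains from the corresponding terms for $T_2$, so
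\[
\gain(Q_1,T_2)+\gain(T_1,Q_2)\ge2-8+6=0,
\]
a contradiction. Hence $T_1\cap T_2=\emptyset$.

Assume next that $Q_1$ meets $T_2$ and $Q_2$ meets $T_1$. By Claim~\ref{c:critical}, $|Q_1\cap Q_2|\le2$. The extra terms for $T_1$ and $T_2$ are distinct because these triples are disjoint, so
\[
\gain(T_1,T_2)+\gain(Q_1,Q_2)\ge2-8+6=0,
\]
again a contradiction.

By symmetry we may therefore assume that $T_2$ is disjoint from both $T_1$ and $Q_1$. Choose $B_1\in\{T_1,Q_1\}$ with $\delta(B_1)\le\eta/2$. Since $\delta(T_2)<\eta$, inequality \eqref{eq:choice} gives $\gain(B_1,T_2)>1-\eta/2\ge0$, a contradiction.
\end{proof}

\begin{claim}\label{c:cluster}
If $p$ is critical and neither triple at $p$ contains a rich point, then the other four points of these triples are plain.
\end{claim}

\begin{proof}
Let the blocks at $p$ be $T=\{p,a,b\}$, $T'=\{p,c,d\}$ and the quad $Q$. Suppose that none of $a,b,c,d$ is rich and that at least one is critical. Put $t=u(T)$ and $t'=u(T')$. Name the triples so that $t\le t'$ and so that, if $t=t'$, then $T$ contains a second critical point. By Claim~\ref{c:heavy} we have $t'>8$. Hence
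\begin{equation}\label{eq:Tprime}
\delta(T')<1\qquad\text{and}\qquad\delta(T')\le9-t.
\end{equation}
At $a$, and likewise at $b$, the deficits of the two blocks other than $T$ sum to $t-2$ if the point is plain and to $t-6$ if it is critical. These two blocks do not contain $p$.

\medskip
\noindent\textbf{Subclaim 5(a).} \emph{Let $\{x,x'\}=\{a,b\}$, where $x$ is plain. Suppose that $T$ is the only block containing both $a$ and $b$, and that some triple at $x$ is disjoint from $T'$. Then there is a triple $A$ at $x$, disjoint from $T'$, such that every block at $x'$ lies in $T'\cup A\cup\{x'\}$.}

\medskip
\noindent\emph{Proof of Subclaim 5(a).}
Let $A$ and $A'$ be the triples at $x$ other than $T$, where $A\cap T'=\emptyset$. If both are disjoint from $T'$, name them so that $\delta(A)\le t/2-1$. We choose $T'$ and $A$. Then $T$ is left with $x'$ and contributes $3$.

Suppose that $A'$ meets $T'$. If $u(A')\le6$, then $\delta(A)\le t-5$. If $u(A')>6$, then $A'$ contributes more than $3-\delta(A')=\delta(A)-(t-5)$ by Fact~1, and $A'$ is not left with $x'$. In every case,
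\[
\gain(T',A)\ge3-\delta(T')-\max\{t/2-1,\;t-5\}.
\]
By \eqref{eq:Tprime}, the right side exceeds $3-t/2$ if $t\le8$, and is at least $-1$ if $t>8$. Thus $\gain(T',A)>-g(t)$.

In $K-(T'\cup A)$, the singleton $\{x'\}$ has weight at least $t$, and $x'$ lies in at most two proper blocks. By Lemma~\ref{l:two}(iii) and Claim~\ref{c:basic}(a), it lies in none. This proves the subclaim.

\medskip
\noindent\emph{Case 1: one of $a,b$ is critical.}
Say $a$ is critical, with other triple $T_a$ and quad $Q_a$. By Claim~\ref{c:critical}, $T$ is the only block containing both $a$ and $b$. If $B\in\{T_a,Q_a\}$ is disjoint from $T'$, then choosing $T'$ and $B$ leaves $T$ with $b$, and
\begin{equation}\label{eq:case1}
\gain(T',B)>3-(9-t)-(t-6)=0.
\end{equation}
So both blocks meet $T'$. They meet each other only in $a$, so we may assume that $c\in T_a$ and $d\in Q_a$. Then $d$ is critical. Let $T_d$ be the triple at $d$ other than $T'$.

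If $b\in T_d$, then $T_a$, $T_d$ and $Q$ cover the eight points of $T\cup T'\cup Q$. Their union contains the five blocks $T,T',Q,T_a,T_d$, of total weight more than $32$. Hence $\gain(T_a,T_d,Q)>32+32-63>0$, a contradiction.

So no block contains both $b$ and $d$. At most one block contains both $b$ and $c$, since $T'$ and $T_a$ are two of the three blocks at $c$. Therefore some block at $b$ is disjoint from $T'$. The computation \eqref{eq:case1}, applied at $b$, shows that $b$ is not critical. By Subclaim~5(a) there is a triple $A$ at $b$ with $T_a\cup Q_a\subseteq T'\cup A\cup\{a\}$. But $T_a\cup Q_a$ has three points outside $T'\cup\{a,b\}$, while $A\setminus\{b\}$ has only two. This is a contradiction.

\medskip
\noindent\emph{Case 2: $a$ and $b$ are plain.}
Now $t<t'$, and we may assume that $c$ is critical, with other triple $T_c$ and quad $Q_c$. The quad $Q_c$ is disjoint from $T$, and choosing $T$ and $Q_c$ leaves $T'$ with $d$. If $T_c$ contains $a$ or $b$, then Fact~1 and Claim~\ref{c:critical} give
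\[
\gain(T,Q_c)>6-\delta(T)-\delta(Q_c)-\delta(T_c)>0.
\]
Hence no block at $a$ or $b$ contains $c$. The two triples at $a$ other than $T$ cannot both contain $d$, because $(20-t)+t'>20$. So some triple at $a$ is disjoint from $T'$, and the same holds at $b$.

Suppose that a triple $D\ne T$ contains both $a$ and $b$. Then $\delta(D)<t-2$. If $d\notin D$, then $\gain(T',D)\ge t-\delta(T')-\delta(D)>0$. If $d\in D$, then choosing $Q$ and $D$ covers $T$ and leaves $T'$ with $c$, so $\gain(Q,D)\ge t+3-\delta(Q)-\delta(D)>0$. Thus there is no such $D$.

By Subclaim~5(a) there is a triple $A$ at $a$, disjoint from $T'$, such that every block at $b$ lies in $T'\cup A\cup\{b\}$. Let $B$ be a triple at $b$ disjoint from $T'$. Then $B=(A\setminus\{a\})\cup\{b\}$, and
\[
\gain(T',B)>3-(9-t)-(t-2)=-4.
\]
In $K-(T'\cup B)$ the point $a$ lies in at most one proper block. By Lemma~\ref{l:two}(ii) and Claim~\ref{c:basic}(a), it lies in none. Hence the seven-point set $T\cup T'\cup B$ contains $T'$ and all five triples at $a$ or $b$. Therefore
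\[
\gain(T,T',B)\ge28+t'+t+2(20-t)-63>0,
\]
a contradiction.
\end{proof}

We now build a cover of $P$. First we choose some blocks greedily, in two phases.

\begin{description}
\item[Phase 1:] While some quad containing a critical point is disjoint from all chosen blocks, choose such a quad with as many critical points as possible.
\item[Phase 2:] While some block contains at least four uncovered points, choose such a block.
\end{description}

Let $j$ be the number of chosen blocks and $X$ their union. Let $\ell$ be the number of critical points covered in Phase~1.

Define a hypergraph $H$ whose vertices are the unchosen proper blocks. Each point $x\notin X$ gives one edge of $H$, consisting of all proper blocks at $x$ if $\deg(x)\le4$, and of any four of them otherwise. All edges have size $3$ or $4$, and $\Delta(H)\le3$. Moreover, $\rho(K)\le j+\tau(H)$.

The \emph{value} of a proper block $B$ is
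\[
\omega(B)=u(B)\Bigl(\frac1{|B|}-\frac14\Bigr)+\frac6{5|B|}=
\begin{cases}
u(B)/4+3/5&\text{if $B$ is a pair,}\\
u(B)/12+2/5&\text{if $B$ is a triple,}\\
3/10&\text{if $B$ is a quad,}\\
6/25-u(B)/20&\text{if $B$ is a quint.}
\end{cases}
\]
Let $\varepsilon_x=1$ if $\{x\}$ is a free block, and $\varepsilon_x=0$ otherwise. The \emph{charge} of a point $x$ is
\[
\operatorname{ch}(x)=\sum_{\substack{B\ni x\\ B\text{ proper}}}\omega(B)+\frac{\beta_x}2+6\varepsilon_x-\theta_x,
\qquad\text{where}\quad
\theta_x=\begin{cases}2.7&\text{if }\deg(x)=3,\\ 1.3875&\text{if }\deg(x)\ge4.\end{cases}
\]

\begin{claim}\label{c:count}
$\displaystyle \Phi(K)-21\rho(K)\ge\sum_{x\in P}\operatorname{ch}(x)+\tfrac{21}{16}\ell-\tfrac74\mu(H)$.
\end{claim}

\begin{proof}
Let $N$ be the number of proper blocks, so that $n(H)=N-j$. Put $w_x=21/4$ if $\deg(x)=3$, and $w_x=63/16$ otherwise. Since $63/16\ge7/2$, Lemma~\ref{l:HY} gives
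\[
21\rho(K)\le\tfrac{21}4N+\tfrac{63}4j+\sum_{x\notin X}w_x+\tfrac74\mu(H).
\]
As $|X|\ge4j$, we have $\frac{63}4j\le\frac{63}{16}|X|\le\sum_{x\in X}w_x-\frac{21}{16}\ell$.

In the next two displays, inner sums run over the proper blocks at $x$. Claim~\ref{c:rank} says that $N\le\sum_x(1-\varepsilon_x)$, and so
\[
\tfrac{21}4N=\tfrac{129}{20}N-\tfrac65N\le\sum_{x\in P}\Bigl(\tfrac{129}{20}-6\varepsilon_x-\sum_{B\ni x}\frac6{5|B|}\Bigr).
\]
The proper blocks at $x$ have total weight $20-s_x$, and $\beta_x-s_x/4\ge\beta_x/2$. Hence
\[
\Phi(K)=\sum_{x\in P}\Bigl(4+\beta_x+\sum_{B\ni x}\frac{u(B)}{|B|}\Bigr)\ge\sum_{x\in P}\Bigl(9+\frac{\beta_x}2+\sum_{B\ni x}u(B)\Bigl(\frac1{|B|}-\frac14\Bigr)\Bigr).
\]
The claim follows, since $\theta_x=\frac{129}{20}+w_x-9$.
\end{proof}

We place the amount $\frac{21}{16}\ell$ in a fund and move charge by the following rules.

\begin{description}
\item[(R1):] Each point lying in at least five quads pays $1/10$ into the fund. Each critical point receives $u(Q)/39$ from the fund, where $Q$ is its quad.
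\item[(R2):] In each triple consisting of one critical point and two plain points, each plain point gives $1/18$ to the critical point.
\item[(R3):] In each triple $T$, each rich point gives each critical point $2/9$ if $u(T)\le8$, and $1/6$ if $u(T)>8$.
\end{description}

\begin{claim}\label{c:fund}
The final balance of the fund is nonnegative.
\end{claim}

\begin{proof}
Assign each quad containing a critical point to the first chosen quad that meets it, possibly itself. This chosen quad belongs to Phase~1. Let $Q$ be a quad chosen in Phase~1, with $e\ge1$ critical points. By the greedy choice, every quad assigned to $Q$ has at most $e$ critical points. If it differs from $Q$, then it meets $Q$ in one of the $4-e$ points of $Q$ that are not critical.

For such a point $z$, let $W_z$ be the total weight of the quads at $z$ other than $Q$. Then $W_z<18$, because $u(Q)>2$. Moreover, $W_z<15$ unless $z$ lies in at least five quads. The fund pays at most
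\[
\frac e{39}\Bigl(5+\sum_zW_z\Bigr)
\]
to the critical points of the quads assigned to $Q$. If $e\ge2$, this is at most $\frac{41}{39}e<\frac{21}{16}e$. If $e=1$, it is at most $\frac{50}{39}<\frac{21}{16}$, plus $\frac3{39}<\frac1{10}$ for each $z\in Q$ lying in at least five quads. The quads chosen in Phase~1 are disjoint, so summing over them proves the claim.
\end{proof}

\begin{claim}\label{c:small}
Every plain point and every critical point has nonnegative final charge.
\end{claim}

\begin{proof}
A plain point starts with $\frac{20}{12}+\frac65-\frac{27}{10}=\frac16$ and gives away at most $\frac3{18}$.

Let $p$ be critical, and let its quad have weight $q<5$. The initial charge of $p$ is $\frac1{15}-\frac q{12}$, and after (R1) it is $\frac1{15}-\frac{3q}{52}$. This exceeds $-\frac29$, and it exceeds $-\frac16$ if $q<4$.

If both triples at $p$ have weight more than $8$, then $q<4$. By Claim~\ref{c:cluster}, $p$ receives either at least $\frac16$ by (R3) or $\frac29$ by (R2).

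Otherwise some triple $T$ at $p$ has weight at most $8$. If $T$ contains a rich point, then $p$ receives $\frac29$ from it. If not, then by Claim~\ref{c:heavy} the other two points of $T$ are plain, and $p$ receives $\frac19$ through $T$. By Claim~\ref{c:cluster} it also receives at least $\frac19$ through its other triple.
\end{proof}

For a rich point $x$ and a proper block $B$ at $x$, let the \emph{net value} $\omega_x(B)$ be $\omega(B)$ minus the amount that $x$ gives through $B$ by (R3). Only triples of weight more than $6$ carry such payments, and each carries at most $4/9<6/12$ from $x$. Hence
\begin{equation}\label{eq:net}
\omega_x(B)\ge0.6,\ 0.4,\ 0.3,\ 0.19\qquad\text{for }|B|=2,\ 3,\ 4,\ 5,\text{ respectively.}
\end{equation}

\begin{claim}\label{c:rich}
Every rich point has nonnegative final charge.
\end{claim}

\begin{proof}
Let $x$ be rich. If $\varepsilon_x=1$, then its final charge is at least $6-2.7-0.1$. So assume that $s_x\in\{0,6\}$.

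If $s_x=6$, then $\beta_x=3$. By Claim~\ref{c:basic}(b), every triple at $x$ then has weight less than $6$, and $x$ gives nothing by (R3). If $s_x=0$, then by Claim~\ref{c:heavy} the point $x$ gives at most $2/9$ through a triple of weight at most $8$. It gives at most $1/3$ through a heavier triple. In both cases, every proper block $B$ at $x$ that is not a quad satisfies
\begin{equation}\label{eq:rate}
\omega_x(B)\ge\begin{cases}u(B)/12+1/15&\text{if $B$ is a triple with $u(B)>8$,}\\ u(B)/12+1/10&\text{otherwise.}\end{cases}
\end{equation}
Note also that $\beta_x/2\ge s_x/12$.

Suppose first that $\deg(x)\ge4$, so that $\theta_x=1.3875$. Let $r$ be the number of quads at $x$.
\begin{itemize}
\item If $r\ge5$, then the final charge is at least $1.5-0.1-\theta_x>0$.
\item If $r=4$, then the quads weigh less than $20-4\beta_x\le20-s_x$ in total, so there is another proper block at $x$. By \eqref{eq:net}, the final charge is at least $1.2+0.19-\theta_x>0$.
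\item If $r=3$, then the other blocks at $x$, including any singleton, weigh more than $5$ in total, and one of them is proper. By \eqref{eq:rate}, the final charge is at least $0.9+\min\{\frac8{12},\frac5{12}+\frac1{10}\}-\theta_x>0$.
\item If $r\le2$, then by \eqref{eq:rate} the final charge is at least $0.3r+\frac{20-5r}{12}-\theta_x>0$.
\end{itemize}

Suppose now that $\deg(x)=3$, so that $\theta_x=2.7$. If $s_x=6$, then by Claim~\ref{c:basic} the point $x$ lies in no quint and in at most two quads, each of weight less than $2$. The pairs and triples at $x$ therefore weigh more than $10$, and the final charge is at least $\frac{10}{12}+0.4+1.5-\theta_x>0$.

Finally let $s_x=0$. Since $x$ is rich, Claim~\ref{c:basic}(c) shows that $x$ lies in a pair. Let $W$ be the total weight of the pairs at $x$. If $W\ge7$, then the final charge is at least $\frac74+0.6+0.38-\theta_x>0$. If $W<7$, then the other blocks at $x$ weigh more than $13$, so they are either a triple and a quad, or two triples. In the first case $W>6$, and the final charge is at least $1.5+0.6+0.4+0.3-\theta_x>0$. In the second case $W>2$, and by \eqref{eq:rate} the final charge is at least
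\[
\frac W4+\frac35+\frac{20-W}{12}+\frac2{15}-\theta_x=\frac W6-0.3>0.\qedhere
\]
\end{proof}

\begin{claim}\label{c:H5}
If the points $x_1$ and $x_2$ give the two edges of size $3$ in a copy of $H_5$ in $H$, then their final charges sum to more than $7/4$.
\end{claim}

\begin{proof}
We have $\deg(x_1)=\deg(x_2)=3$. One proper block $Z$ contains both points. The other four proper blocks at $x_1$ or $x_2$ are distinct and have a common point, so they weigh at most $20$ in total. Adding the weights at $x_1$ and $x_2$ gives $2u(Z)+s_{x_1}+s_{x_2}\ge20$, and therefore
\[
u(Z)+\beta_{x_1}+\beta_{x_2}\ge10.
\]
By Claim~\ref{c:basic}(b), $Z$ is a pair. In particular, $x_1$ and $x_2$ are rich. By Claim~\ref{c:basic}(c), the sizes of the other two proper blocks at $x_i$ sum to at most $8$. By \eqref{eq:net}, their net values sum to at least $0.59$. The two final charges therefore sum to at least
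\[
\tfrac12\bigl(u(Z)+\beta_{x_1}+\beta_{x_2}\bigr)+2(0.6+0.59-2.7)\ge1.98.\qedhere
\]
\end{proof}

Vertex-disjoint copies of $H_5$ give disjoint sets $\{x_1,x_2\}$. The rules preserve the sum of the charges and the fund, so Claims~\ref{c:fund}--\ref{c:H5} yield
\[
\sum_{x\in P}\operatorname{ch}(x)+\tfrac{21}{16}\ell\ge\tfrac74\mu(H).
\]
By Claim~\ref{c:count} we obtain $21\rho(K)\le\Phi(K)$, contrary to the choice of $K$. Theorem~\ref{t:system} follows.\hfill$\Box$

\section{Proofs of Theorems~\ref{t:main}--\ref{t:large}}\label{S:appl}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $y$ be a fractional transversal of $H$ of total weight $\tau^*(H)$. Take the edges of $H$ as points. For each vertex $v$, take the set of edges containing $v$ as a block of weight $20y(v)$. Every point then has total weight at least $20$.

If a point $x$ has more, transfer the excess from blocks $B$ at $x$ to the sets $B\setminus\{x\}$. This does not change the total at any other point. After treating every point, discard empty blocks and blocks of weight zero, and merge equal blocks.

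The result is a system $K$ with $m(H)$ points and total weight at most $20\tau^*(H)$. The edges in any one block have a common vertex, so $\tau(H)\le\rho(K)$. By Theorem~\ref{t:system},
\[
21\tau(H)\le\Phi(K)\le4m(H)+20\tau^*(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
By \eqref{eq:basic} we have $m(H)\le4\tau^*(H)$, so Theorem~\ref{t:main} gives $21\tau(H)\le36\tau^*(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The three conditions are forced by a single edge, the triangle and $\overline{F_7}$, respectively. Conversely, any $(a,b)\ge0$ satisfying them dominates a convex combination of
\[
(0,1),\qquad(\tfrac23,\tfrac13),\qquad(\tfrac{20}{21},\tfrac4{21}),\qquad(\tfrac{12}7,0).
\]
The first of these gives a trivial bound, and the last two are Theorems~\ref{t:main} and~\ref{t:gap}. It remains to check that $3\tau\le2\tau^*+m$. This is the fractional form of the bound $6\tau\le n+2m$ of~\cite{CM}, and the argument is standard.

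Choosing a vertex of degree at least three removes at least three edges and does not increase $\tau^*$. So we may assume that $\Delta(H)\le2$. The system constructed above then has only singletons and pairs. Move along linear relations as in Claim~\ref{c:rank}, this time without increasing the total weight, until the incidence vectors of all blocks are linearly independent. Each connected component now has no more blocks than points.

If some point lies in only one block, then that block has weight $20$ and is a whole component. By counting incidences, every other component is a cycle of $r\ge3$ pairs, of total weight $10r$. In both cases, a component with $r$ points and total weight $W$ is covered by at most $W/30+r/3$ blocks. Summing over the components gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Part (a) follows from Theorem~\ref{t:main} and $\tau^*(H)\le n(H)/k$, and it only requires edges of size at least $k$. Part (b) is the case $m(H)=4n(H)/k$. For (c), apply this bound to the hypergraph of open neighborhoods, which has $n$ vertices and $n$ edges.

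Replacing each vertex of the triangle by $k/2$ copies gives equality in (a). Replacing each vertex of $\overline{F_7}$ by $k/4$ copies gives equality in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
As in~\cite{Lo}, repeatedly choose a vertex of largest degree and delete its edges, but stop once all degrees are at most five. For $5\le i\le\Delta$, let $m_i$ be the number of edges left when all degrees are first at most $i$. By \eqref{eq:basic}, $m_i\le i\,\tau^*(H)$. Theorem~\ref{t:main} gives
\[
\tau(H)\le\sum_{i=6}^{\Delta}\frac{m_i-m_{i-1}}i+\frac{20\tau^*(H)+4m_5}{21}.
\]
Each $m_i$ has a positive coefficient here, since $\frac4{21}>\frac16$. Substituting $i\,\tau^*(H)$ for $m_i$ gives
\[
\tau(H)\le\Bigl(\frac{40}{21}+\sum_{i=6}^{\Delta}\frac1i\Bigr)\tau^*(H)=\Bigl(\sum_{i=1}^{\Delta}\frac1i-\frac{53}{140}\Bigr)\tau^*(H).\qedhere
\]
\end{proof}

\section{Closing Comment}

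The integrality gap of unweighted $k$-set cover is now known to be $4/3$, $3/2$ and $12/7$ for $k=2$, $3$ and $4$. For $k=5$, Theorem~\ref{t:large} gives the upper bound $40/21$. The biplane on eleven points is $5$-regular and $5$-uniform, and any three of its vertices meet at most ten of its eleven edges. It therefore gives the lower bound $20/11$. We leave two questions open.

\begin{quest}
Does every hypergraph with $\Delta(H)\le5$ satisfy $\tau(H)\le\frac{20}{11}\tau^*(H)$?
\end{quest}

\begin{quest}
Does Theorem~\ref{t:gap} remain true when the vertices have arbitrary nonnegative costs, and $\tau$ and $\tau^*$ measure total cost?
\end{quest}

\end{document}
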